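\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\sch}{sch}

\title[Binomial formula and supercharacters of $OSP(2,2n)$]{Binomial formula, super Jacobi polynomials and supercharacters of $OSP(2,2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Super Jacobi polynomials of type $BC(1,n)$ with $q=0$ depend rationally on two parameters $k,p$. Their limit at $(-1,0)$ along the line $p=t(k+1)$ may depend on $t$. Movsisyan and Sergeev proved that a suitable $t$ gives the supercharacter of an irreducible $OSP(2,2n)$-module. We give a short proof based on Okounkov's binomial formula. The formula shows that at most one line of poles passes through $(-1,0)$, and that the residue on this line is proportional to another super Jacobi polynomial. Neither translation functors nor Pieri formulae are needed.
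\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At $(k,p,q)=(-1,0,0)$ the Jacobi polynomials of the root system $BC_N$ become characters of a classical group. Their super analogues $J_\lambda$, introduced by Sergeev and Veselov \cite{SV1}, need not have a limit at this point. If one lets first $k\to-1$ and then $(p,q)\to(0,0)$, the result is, up to sign, an Euler supercharacter of $OSP(2m,2n)$ \cite{SV2}. In general it is not irreducible. Movsisyan and Sergeev found that irreducible supercharacters arise from other directions of approach, first for $\mathfrak{osp}(3,2)$ at the corresponding point \cite{MS0}, and then for $OSP(2,2n)$ \cite{MS}. Our aim is a simpler proof of the latter result.

Let $m=1$, $n\ge1$, $q=0$, and write $H(1,n)$ for the set of partitions with $\lambda_2\le n$. For $\lambda\in H(1,n)$ and $t\in\mathbb C$ put
$$
SJ_\lambda(t)=\lim_{k\to-1}J_\lambda\big|_{p=t(k+1)},\qquad s(\lambda)=\lambda_2+\lambda_3+\cdots .
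$$
The diagram $\lambda$ is {\it singular} if $\lambda_1-n=\lambda'_j+n-j$ for some $j\in\{1,\dots,n\}$, which is then unique. Otherwise it is {\it regular}. Let $L(\lambda)$ be the irreducible $OSP(2,2n)$-module attached to $\lambda$ (see Section \ref{characters}). The theorem of \cite{MS} consists of two statements (see Corollary \ref{main}):

$1)$ for regular $\lambda$ we have $SJ_\lambda(t)=(-1)^{s(\lambda)}\sch L(\lambda)$ for all $t$;

$2)$ for singular $\lambda$ the limit $SJ_\lambda(\lambda'_j)$ exists and equals $(-1)^{s(\lambda)}\sch L(\lambda)$.

The proof in \cite{MS} constructs a nonsingular basis by means of translation functors and follows their action on diagrams box by box. It then finds the limits of the Pieri coefficients, with the help of \cite{SZ}, and compares them with a Pieri rule for Euler supercharacters.

We replace these steps by one observation. By the binomial formula, $J_\lambda/J_\lambda(1)$ depends on $\lambda$ only through symmetric functions of the squares of its shifted row lengths. Let $\lambda$ be singular and $l=\lambda'_j$. On the line $p=(l-1)(k+1)$ these squares agree, up to order, with those of a smaller diagram. Now $\bigl(p-(l-1)(k+1)\bigr)J_\lambda$ has no pole at $(-1,0)$, and its linear part is determined by its restrictions to two lines. On the line just described it is known by induction, and on $k=-1$ it is given by a determinant. This yields $SJ_\lambda(t)$ for every $t\ne l-1$, and a telescoping sum identifies $SJ_\lambda(l)$ with the supercharacter.

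We quote three formulae for $J_\lambda$ at generic parameters (Theorem \ref{known}), the Sergeev--Pragacz formula for super Schur polynomials, and Van der Jeugt's character formula, which \cite{MS} also uses. No result of \cite{MS}, \cite{SV2} or \cite{SZ} is assumed. The chains of diagrams in Section \ref{diagrams}, and formula (\ref{limit}) for $t\notin\mathbb Z_{\ge0}$, appear in \cite{MS} in other notation. Proposition \ref{det} is a special case of a formula from \cite{SV2}, and we include a direct proof of it.

\section{Super Jacobi polynomials}

We use the variables $u=x+x^{-1}$ and $v_j=y_j+y_j^{-1}$, $1\le j\le n$, and put
$$
\kappa=k+1,\qquad h=-k-n-\tfrac12p .
$$
Let $\mathcal O$ be the ring of rational functions of $k,p$ that are defined at the point $o=(-1,0)$. Its maximal ideal is $\mathfrak m=(\kappa,p)$, and its units are the functions that do not vanish at $o$.

With $\partial_u=\partial/\partial u$ and $\partial_j=\partial/\partial v_j$, the deformed Calogero--Moser--Sutherland operator for $m=1$, $q=0$ is
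\begin{multline}\label{CMS}
\mathcal L=(u^2-4)\partial_u^2+\bigl(u-p(u+2)\bigr)\partial_u\\
+\sum_j\Bigl(k(v_j^2-4)\partial_j^2+\bigl((2k-1)v_j-p(v_j+2)\bigr)\partial_j\Bigr)\\
-2\sum_{i\ne j}\frac{v_j^2-4}{v_j-v_i}\,\partial_j
-2\sum_j\frac{(u^2-4)\partial_u-k(v_j^2-4)\partial_j}{u-v_j}.
\end{multline}

The {\it super Jack polynomial} $SP_\mu$ is obtained from the monic Jack function with parameter $\alpha=-1/k$ \cite{Mac} by sending the $r$-th power sum to $(u-2)^r+k^{-1}\sum_j(v_j-2)^r$. It lies in $\mathcal O[u,v]$. At $k=-1$ it is the super Schur polynomial in the variables $u-2$, $v_j-2$, which we denote by $S_\mu$.

For $\mu$ with at most $N$ rows, Okounkov's {\it interpolation polynomial} \cite{Ok,OO} is
$$
P^*_\mu(z_1,\dots,z_N)=\sum_T\omega_T\prod_{(i,j)\in\mu}
\Bigl(z_{T(i,j)}^2-\bigl(j-1+k(i-1)+kT(i,j)+h\bigr)^2\Bigr).
$$
Here $T$ runs over the reverse tableaux of shape $\mu$ with entries in $\{1,\dots,N\}$, and the $\omega_T$ are the tableau weights of the Jack polynomial. They are rational functions of $k$ equal to $1$ at $k=-1$, so $P_\mu^*$ has coefficients in $\mathcal O$. It is known that $P_\mu^*$ is symmetric in $z_1^2,\dots,z_N^2$, and that it vanishes at
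$$
z(\lambda)=(\lambda_i+ki+h)_{1\le i\le N}
$$
whenever $\lambda$ has at most $N$ rows and does not contain $\mu$. Finally, let
\begin{gather*}
C^0_\lambda(\xi)=\prod_{(i,j)\in\lambda}\bigl(j-1+k(i-1)+\xi\bigr),\\
C^\pm_\lambda(\xi)=\prod_{(i,j)\in\lambda}\bigl(\lambda_i\pm j\pm k(\lambda'_j\pm i)+\xi\bigr).
\end{gather*}

The {\it super Jacobi polynomial} $J_\lambda\in\mathbb C(k,p)[u,v]$, $\lambda\in H(1,n)$, is the image of the Jacobi symmetric function defined in \cite[Section 7]{SV1}. This is the polynomial studied in \cite{MS}, with the same normalisation. We write $J_\lambda(1)$ for its value at $x=y_1=\dots=y_n=1$.

\begin{thm}[see \cite{SV1}]\label{known}
Let $\lambda\in H(1,n)$ have at most $N$ rows. Then
\begin{gather}
\mathcal LJ_\lambda=c_\lambda J_\lambda,\qquad
c_\lambda=\sum_{(i,j)\in\lambda}\bigl(2j-1+2k(i-1)-2n-p\bigr),\label{eigen}\\
J_\lambda(1)=4^{|\lambda|}\,\frac{C^0_\lambda(-k-n)\,C^0_\lambda(\frac12-n-p)}{C^-_\lambda(-k)\,C^+_\lambda(2h-1)},\label{value}\\
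\frac{J_\lambda}{J_\lambda(1)}=\sum_{\mu\subseteq\lambda}
\frac{C^-_\mu(-k)}{4^{|\mu|}\,C^-_\mu(1)}\cdot
\frac{P^*_\mu(z(\lambda))}{C^0_\mu(-k-n)\,C^0_\mu(\frac12-n-p)}\,SP_\mu .\label{binom}
\end{gather}
The coefficient of $SP_\lambda$ in $J_\lambda$ is $1$.
\end{thm}

For ordinary Jacobi polynomials, (\ref{value}) is Opdam's evaluation formula \cite{Op} and (\ref{binom}) is Okounkov's binomial formula \cite{Ok,OO}.

\section{Singular diagrams}\label{diagrams}

For $\lambda\in H(1,n)$ put
$$
r_i=\lambda_i-i+1-n,\qquad g_j=j-n-\lambda'_j\qquad(i,j\ge1).
$$
Every integer occurs exactly once among the $r_i$ and the $g_j$ \cite[I.(1.7)]{Mac}, and $(i,j)\in\lambda$ if and only if $g_j<r_i$. Let $\nu=(\lambda_2,\lambda_3,\dots)$ and
$$
a=r_1=\lambda_1-n,\qquad b_j=\nu'_j+n+1-j,\qquad \mathbf b=\{b_1>\dots>b_n\}.
$$
The same fact, applied to $\nu$, gives
\begin{equation}\label{compl}
\mathbb Z_{>0}=\mathbf b\sqcup\{-r_2,-r_3,\dots\}.
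\end{equation}
Thus diagrams in $H(1,n)$ correspond bijectively to pairs $(a,\mathbf b)$, where $a\in\mathbb Z$ and $\mathbf b$ is a set of $n$ positive integers which contains $1,\dots,-a$ if $a<0$. The last condition says that $r_1>r_2$.

\begin{definition}
Let $B$ be a set of $n-1$ positive integers, and let $a_1<a_2<\cdots$ be the remaining positive integers. The {\it chain} of $B$ is the sequence of diagrams
$$
\lambda^0=(-a_1,\,B\cup\{a_1\}),\qquad \lambda^l=(a_l,\,B\cup\{a_l\})\quad(l\ge1).
$$
\end{definition}

In the notation of \cite{MS}, $\lambda^{l-1}=(\lambda^l)^\sharp$. Let $\sigma_l$ be the reflection that replaces the coordinates $z_1,z_l$ of a sequence by $-z_l,-z_1$. In particular, $\sigma_1$ changes the sign of $z_1$.

\begin{lemma}\label{chain}
$1)$ The diagrams with $\lambda_1<n$ are exactly the terms $\lambda^0$ of the chains. They are regular.

$2)$ The singular diagrams are exactly the terms $\lambda^l$ with $l\ge1$. If $\lambda=\lambda^l$ and $\lambda_1-n=\lambda'_j+n-j$, then $a_l=b_j$ and $l=\lambda'_j=a_l+j-n$.

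$3)$ For $l\ge1$ we have $r(\lambda^{l-1})=\sigma_l\,r(\lambda^l)$ and $\lambda^{l-1}\subset\lambda^l$.
\end{lemma}

\begin{proof}
If $a<0$, take $B=\mathbf b\setminus\{-a\}$. Then $a_1=-a$. The diagram is regular because $\lambda'_j+n-j\ge0$.

If $a\ge0$, then $b_j=\lambda'_j+n-j$, so singularity means $a=b_j$. In that case take $B=\mathbf b\setminus\{a\}$. Exactly $n-j$ elements of $B$ are less than $a$, so $a=a_l$ with $l=a-(n-j)=\lambda'_j$.

Finally, (\ref{compl}) gives
\begin{equation}\label{rows}
r(\lambda^0)=(-a_1,-a_2,\dots),\qquad
r(\lambda^l)=(a_l,-a_1,\dots,-a_{l-1},-a_{l+1},\dots),
\end{equation}
which implies $3)$.
\end{proof}

\section{Poles}

Put $\eta_l=p-(l-1)\kappa$.

\begin{lemma}\label{unit}
$1)$ If $\lambda$ is regular and $\lambda_1\ge n$, then $J_\lambda(1)/\kappa$ is a unit of $\mathcal O$.

$2)$ For every chain there are units $w_0,w_1,\dots$ of $\mathcal O$ such that
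$$
J_{\lambda^0}(1)=w_0,\qquad J_{\lambda^l}(1)=\frac{2\kappa}{\eta_l}\,w_l\quad(l\ge1).
$$

$3)$ These units satisfy $w_l(o)=-w_{l-1}(o)$.
\end{lemma}

\begin{proof}
With $c=j-i+1-n$, formula (\ref{value}) reads
\begin{equation}\label{boxes}
J_\lambda(1)=\prod_{(i,j)\in\lambda}
\frac{\bigl(2c+2(i-2)\kappa\bigr)\bigl(2c-1+2(i-1)\kappa-2p\bigr)}
{\bigl(r_i-g_j-(\lambda'_j-i+1)\kappa\bigr)\bigl(r_i+g_j+(\lambda'_j+i-2)\kappa-p\bigr)} .
\end{equation}
Let us find the factors that vanish at $o$. The numbers $2c-1$ and $r_i-g_j$ are never zero. Since $(2,n+1)\notin\lambda$, we have $c=0$ only in the box $(1,n)$, where the factor is $-2\kappa$. The sum $r_i+g_j$ is negative in boxes with $i\ge2$ and positive in boxes with $j>n$. For $i=1$ and $j\le n$ its vanishing is the singularity condition, and the factor is then $-\eta_l$ with $l=\lambda'_j$. This proves $1)$ and $2)$.

For $\lambda=\lambda^l$, $l\ge0$, the number $w_l(o)$ is obtained from (\ref{boxes}) by setting $\kappa=p=0$ and omitting the zero factors. We rewrite it in the shape of Weyl's dimension formula. Define $\pi(d)=d!$ and $\pi(-d-1)=(-1)^d/d!$ for $d\ge0$. Then for any integers $d\le d'$ the product of the nonzero integers in $(d,d']$ is $\pi(d')/\pi(d)$. Take $N$ so large that $\lambda$ has at most $N$ rows and $M=N+n-1\ge r_1$.

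Consider a row $i\le N$. The numbers $2c-1$ and $2c$ fill the interval $(2-2i-2n,\,2r_i]$. The numbers $g_j$ with $j\le\lambda_i$, together with the $r_{i'}$ with $i<i'\le N$, fill the interval $[-M,r_i)$. By (\ref{rows}), the numbers $|r_1|,|r_2|,\dots$ are nonzero and distinct. So the row contributes
$$
\frac{\pi(2r_i)}{\pi(2-2i-2n)}\cdot
\frac{\pi(r_i-M-1)}{(M+r_i)!\,\pi(2r_i-1)}\prod_{i<i'\le N}(r_i^2-r_{i'}^2).
$$
Therefore, up to a factor depending only on $n$ and $N$, the number $w_l(o)$ equals
$$
\prod_{i<i'\le N}(r_i^2-r_{i'}^2)\ \prod_{i\le N}\frac{(-1)^{r_i}\,r_i}{(M+r_i)!\,(M-r_i)!}.
$$
This expression is skew-symmetric and odd in each $r_i$, so every $\sigma_l$ changes its sign. Now $3)$ follows from Lemma \ref{chain}.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{residue}
$1)$ If $\lambda$ is regular, then $J_\lambda\in\mathcal O[u,v]$.

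$2)$ For a chain put $Y_0=2\kappa J_{\lambda^0}$ and $Y_l=\eta_lJ_{\lambda^l}$, $l\ge1$. Then all $Y_l$ lie in $\mathcal O[u,v]$, and
\begin{equation}\label{congr}
\frac{Y_l}{w_l}\equiv\frac{Y_{l-1}}{w_{l-1}}\pmod{\eta_l},\qquad l\ge1.
\end{equation}
\end{proposition}

\begin{proof}
As in the previous proof, the only factor in the denominators of (\ref{binom}) that vanishes at $o$ is the factor $-\kappa$ of $C^0_\mu(-k-n)$, which comes from the box $(1,n)$. Hence
\begin{equation}\label{expansion}
\frac{2\kappa J_\lambda}{J_\lambda(1)}=\sum_{\mu\subseteq\lambda}\gamma_\mu\,P^*_\mu(z(\lambda))\,SP_\mu ,
\end{equation}
where the $\gamma_\mu\in\mathcal O$ do not depend on $\lambda$, and $\gamma_\mu\in\kappa\mathcal O$ if $\mu_1<n$. Together with Lemma \ref{unit}, this proves $1)$.

For $\lambda=\lambda^l$ the left side of (\ref{expansion}) is $Y_l/w_l$, so $Y_l\in\mathcal O[u,v]$. By the vanishing property of $P^*_\mu$, the sums for $\lambda^l$ and $\lambda^{l-1}$ may both be taken over $\mu\subseteq\lambda^l$, with the same $N$. Since
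$$
z_i(\lambda)=r_i+(i-1)\kappa-\tfrac12p,
$$
Lemma \ref{chain} gives $z(\lambda^{l-1})\equiv\sigma_l\,z(\lambda^l)\pmod{\eta_l}$. The polynomials $P^*_\mu$ are invariant under $\sigma_l$, and (\ref{congr}) follows.
\end{proof}

\section{Specialisation}

We begin with the line $k=-1$. For functions $f_1,\dots,f_n$ of one variable $v$, which may also depend on $x$, put
$$
[f_1,\dots,f_n]=\frac{\det\bigl(f_j(v_i)\bigr)}{D},\qquad
D=\frac{\prod_{i<j}(v_i-v_j)}{\prod_j(u-v_j)} .
$$

\begin{definition}
Let $\varphi_a(u)$, $a\ge0$, and $\psi_b(v)$, $b\ge1$, be monic polynomials of degrees $a$ and $b-1$. For $\lambda=(a,\mathbf b)$ with $a\ge0$ put
$$
F_\lambda(\varphi,\psi)=(-1)^{s(\lambda)}\varphi_a\,[\psi_{b_1},\dots,\psi_{b_n}].
$$
For $a<0$ omit the factor $\varphi_a$ and replace the entry $\psi_{-a}$ by $1/(u-v)$. Let $E_\lambda$ denote $F_\lambda(\varphi,\psi)$ for the Chebyshev polynomials
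$$
\varphi_0=1,\qquad \varphi_a=T_a=x^a+x^{-a}\quad(a\ge1),\qquad
\psi_b=U_b=\frac{y^b-y^{-b}}{y-y^{-1}},
$$
where $v=y+y^{-1}$.
\end{definition}

\begin{lemma}\label{schur}
The difference $F_\lambda(\varphi,\psi)-S_\lambda$ is a linear combination of the $S_\mu$ with $\mu\in H(1,n)$ and $|\mu|<|\lambda|$.
\end{lemma}

\begin{proof}
Put $\hat u=u-2$ and $\hat v=v-2$. For $m=1$ the Sergeev--Pragacz formula (see \cite{PT}) states that
$$
S_\lambda=(-1)^{s(\lambda)}\hat u^{\max(a,0)}[f_1,\dots,f_n],\qquad
f_j=\begin{cases}\hat v^{\,b_j-1},& j\le\lambda_1,\\ \hat v^{\,n-j}/(u-v),& j>\lambda_1.\end{cases}
$$
If $a<0$, replace $f_j$ by $f_j-\hat uf_{j+1}=-\hat v^{\,n-j-1}$ for $\lambda_1<j<n$. Then move the last column to position $\lambda_1+1$, which cancels the minus signs. Thus in all cases $S_\lambda=F_\lambda(\varphi,\psi)$ for the monomials $\varphi_a=\hat u^a$, $\psi_b=\hat v^{\,b-1}$. (This is the determinant of Moens and Van der Jeugt \cite{MV}.)

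For general $\varphi,\psi$, expand $F_\lambda$ multilinearly in powers of $\hat u$ and $\hat v$. The leading term is $S_\lambda$. Every other term has smaller degree, and it either has two proportional columns or is a multiple of some $S_\mu$.
\end{proof}

\begin{proposition}[cf.\ \cite{SV2}]\label{det}
The restriction $J_\lambda|_{k=-1}\in\mathbb C(p)[u,v]$ is well defined. It has no pole at $p=0$, and its value there is $E_\lambda$.
\end{proposition}

\begin{proof}
By (\ref{expansion}) and Lemma \ref{unit}, the coefficients of the $SP_\mu$ in $J_\lambda$ can be restricted to $k=-1$. We work on this line, over the field $\mathbb C(p)$. There $J_\lambda$ is $S_\lambda$ plus a combination of the $S_\mu$ with $\mu\subsetneq\lambda$.

Consider the Jacobi operators
\begin{align*}
\mathcal A_u&=(u^2-4)\partial_u^2+\bigl(u-p(u+2)\bigr)\partial_u,\\
\mathcal B_v&=(v^2-4)\partial_v^2+\bigl(3v+p(v+2)\bigr)\partial_v .
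\end{align*}
They are triangular in the bases $u^a$ and $v^{b-1}$, with diagonal entries $a^2-pa$ and $b^2-1+p(b-1)$. For each operator these entries remain distinct at $p=0$. So the monic eigenpolynomials $\varphi_a$, $\psi_b$ have no pole at $p=0$, where they become the Chebyshev polynomials. It suffices to show that $J_\lambda$ equals $F_\lambda=F_\lambda(\varphi,\psi)$.

Direct differentiation gives
$$
(\mathcal A_u-\mathcal B_v)\frac1{u-v}=\frac{1+p}{u-v}.
$$
Hence all terms of the determinant $DF_\lambda$ are eigenfunctions of $\mathcal H=\mathcal A_u-\sum_j\mathcal B_{v_j}$ with the same eigenvalue. In particular, $D=DF_\emptyset$ is an eigenfunction. At $k=-1$ formula (\ref{CMS}) becomes
$$
\mathcal L=\mathcal H+2(u^2-4)\frac{\partial_uD}{D}\,\partial_u-2\sum_j(v_j^2-4)\frac{\partial_jD}{D}\,\partial_j
=D^{-1}\circ\mathcal H\circ D-\frac{\mathcal H(D)}{D}.
$$
So $F_\lambda$ is an eigenfunction of $\mathcal L$. By Lemma \ref{schur}, $F_\lambda-J_\lambda$ is a combination of the $J_\mu$ with $|\mu|<|\lambda|$. Their eigenvalues $c_\mu\in\mathbb Z-|\mu|p$ differ from $c_\lambda$. Since $J_\lambda\ne0$, this forces $F_\lambda=J_\lambda$.
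\end{proof}

For a chain put $R_0=2E_{\lambda^0}$ and $R_l=E_{\lambda^l}-R_{l-1}$, that is,
\begin{equation}\label{alternating}
R_l=(-1)^l\Bigl(2E_{\lambda^0}+\sum_{i=1}^l(-1)^iE_{\lambda^i}\Bigr).
\end{equation}

\begin{thm}\label{special}
$1)$ If $\lambda$ is regular, then $SJ_\lambda(t)=E_\lambda$ for all $t$.

$2)$ If $l\ge1$ and $t\ne l-1$, then $SJ_{\lambda^l}(t)$ exists and
\begin{equation}\label{limit}
SJ_{\lambda^l}(t)=E_{\lambda^l}-\frac{R_{l-1}}{t-l+1}.
\end{equation}
In particular, $SJ_{\lambda^l}(l)=R_l$.
\end{thm}

\begin{proof}
For regular $\lambda$ the polynomial $J_\lambda$ is defined at $o$ by Proposition \ref{residue}. Its value there can be computed along $k=-1$, and this gives $1)$.

For $2)$ we prove by induction on $l\ge1$ that
\begin{equation}\label{linear}
Y_l\equiv\eta_lE_{\lambda^l}-\kappa R_{l-1}=\eta_{l+1}E_{\lambda^l}+\kappa R_l\pmod{\mathfrak m^2}.
\end{equation}
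We have $Y_{l-1}\equiv\kappa R_{l-1}$ modulo $(\eta_l)+\mathfrak m^2$. For $l=1$ this holds because $Y_0=2\kappa J_{\lambda^0}$, and for $l>1$ it follows from the inductive assumption. Since $w_l/w_{l-1}\equiv-1\pmod{\mathfrak m}$, congruence (\ref{congr}) gives
$$
Y_l\equiv\eta_lZ-\kappa R_{l-1}\pmod{\mathfrak m^2}
$$
for some $Z\in\mathbb C[u,v]$. On the line $\kappa=0$ this reads $pJ_{\lambda^l}\equiv pZ\pmod{p^2}$. So $Z=E_{\lambda^l}$ by Proposition \ref{det}, which proves (\ref{linear}).

Now put $p=t\kappa$ in (\ref{linear}), divide by $\eta_l=(t-l+1)\kappa$, and let $\kappa\to0$.
\end{proof}

\section{Supercharacters}\label{characters}

We follow the conventions of \cite{MS}. The positive even roots of $\mathfrak{osp}(2,2n)$ are $\delta_i\pm\delta_j$, $i<j$, and $2\delta_j$. The positive odd roots are $\varepsilon\pm\delta_j$. The basis $\varepsilon,\delta_1,\dots,\delta_n$ is orthogonal, with $(\varepsilon,\varepsilon)=1$ and $(\delta_j,\delta_j)=-1$, and $\rho=-n\varepsilon+\sum_j(n+1-j)\delta_j$. With $x=e^\varepsilon$ and $y_j=e^{\delta_j}$, the even and odd Weyl denominators are
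$$
\Delta_0=\prod_{i<j}(v_i-v_j)\prod_j(y_j-y_j^{-1}),\qquad \Delta_1=\prod_j(u-v_j).
$$
For a dominant integral weight $\chi$, let $K(\chi)$ be the Kac module and $L(\chi)$ its irreducible quotient, both with even highest vector. Braces denote alternation over the Weyl group $S_n\ltimes\mathbb Z_2^n$, which permutes and inverts the $y_j$.

\begin{thm}[see \cite{VDJ}]\label{vdj}
We have $\sch K(\chi)=\Delta_1\Delta_0^{-1}\{e^{\chi+\rho}\}$. If $\chi+\rho$ is orthogonal to no odd root, then $L(\chi)=K(\chi)$. If it is orthogonal to a positive odd root $\alpha$, then
$$
\sch L(\chi)=\frac{\Delta_1}{\Delta_0}\left\{\frac{e^{\chi+\rho}}{1-e^{-\alpha}}\right\}.
$$
\end{thm}

For $\lambda\in H(1,n)$ let $\chi_\lambda=\lambda_1\varepsilon+\sum_j\nu'_j\delta_j$, so that
$$
\chi_\lambda+\rho=a\varepsilon+b_1\delta_1+\dots+b_n\delta_n .
$$
Let $\theta$ be the outer automorphism that acts on supercharacters by $x\mapsto x^{-1}$. The irreducible $OSP(2,2n)$-module $L(\lambda)$ is $L(\chi_\lambda)$ if $\lambda_1\le n$, and $L(\chi_\lambda)\oplus\theta L(\chi_\lambda)$ if $\lambda_1>n$.

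\begin{proposition}\label{sch}
$1)$ If $\lambda$ is regular, then $(-1)^{s(\lambda)}\sch L(\lambda)=E_\lambda$.

$2)$ If $\lambda=\lambda^l$ with $l\ge1$, then $(-1)^{s(\lambda)}\sch L(\lambda)=R_l$.

$3)$ If $\lambda_1>n$, then $(-1)^{s(\lambda)}\sch\bigl(K(\chi_\lambda)\oplus\theta K(\chi_\lambda)\bigr)=E_\lambda$.
\end{proposition}

\begin{proof}
Alternating first over $\mathbb Z_2^n$ and then over $S_n$, we get
$$
\frac{\Delta_1}{\Delta_0}\{f_1(y_1)\cdots f_n(y_n)\}=[\tilde f_1,\dots,\tilde f_n],\qquad
\tilde f=\frac{f(y)-f(y^{-1})}{y-y^{-1}}.
$$
Hence $\sch K(\chi_\lambda)=x^a[U_{b_1},\dots,U_{b_n}]$. This proves $3)$, and also $1)$ in the typical case $|a|\notin\mathbf b$.

Now let $|a|=b_j$, so that $\lambda$ belongs to the chain of $B=\mathbf b\setminus\{b_j\}$. Theorem \ref{vdj} applies with $\alpha=\varepsilon\pm\delta_j$, where $\pm$ is the sign of $a$. Since $(1-x^{-1}y)(1-x^{-1}y^{-1})=x^{-1}(u-v)$, it shows that $\sch L(\chi_\lambda)$ is $[U_{b_1},\dots,U_{b_n}]$ with the $j$-th entry replaced by $\pm Q_a$, where
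$$
Q_c=\frac{x^{c+1}U_c-x^cU_{c+1}}{u-v},\qquad c\in\mathbb Z.
$$
From $U_{c+1}+U_{c-1}=vU_c$ we obtain the Christoffel--Darboux relations
\begin{equation}\label{CD}
Q_c-Q_{c-1}=x^cU_c,\qquad Q_0=-\frac1{u-v}.
\end{equation}

If $a<0$, then $-Q_a$ differs from $1/(u-v)$ by a combination of $U_1,\dots,U_{-a-1}$. All of these occur among the other entries, so they do not change the determinant. This completes the proof of $1)$.

If $a>0$, then $\lambda=\lambda^l$ with $l\ge1$. Let $\langle f\rangle$ be the bracket with first entry $f$, followed by the $U_b$, $b\in B$, in decreasing order. Moving the $j$-th entry to the first place turns the sign $(-1)^{s(\lambda)}$ into $(-1)^{s(\lambda)+j-1}$. Along the chain $s(\lambda^l)-a_l$ is constant, and $a_l+j=l+n$ by Lemma \ref{chain}. So this sign is $(-1)^l\tau$, where $\tau=\pm1$ depends only on $B$. The diagram $\lambda^0$ has the same $s$ and $j$ as $\lambda^1$. Thus
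$$
E_{\lambda^0}=-\tau\Bigl\langle\frac1{u-v}\Bigr\rangle,\qquad
E_{\lambda^i}=(-1)^i\tau\,\langle T_{a_i}U_{a_i}\rangle\quad(i\ge1).
$$
Adding to $Q_{a_l}$ its image under $x\mapsto x^{-1}$ and using (\ref{CD}), we find
$$
(-1)^{s(\lambda)}\sch L(\lambda)=(-1)^l\tau\Bigl\langle-\frac2{u-v}+\sum_{c=1}^{a_l}T_cU_c\Bigr\rangle .
$$
The terms with $c\in B$ vanish, and the remaining terms give (\ref{alternating}).
\end{proof}

Theorem \ref{special} and Proposition \ref{sch} together give the theorem of Movsisyan and Sergeev.

\begin{corollary}\label{main}
Let $\lambda\in H(1,n)$.

$1)$ If $\lambda$ is regular, then $SJ_\lambda(t)=(-1)^{s(\lambda)}\sch L(\lambda)$ for all $t$.

$2)$ If $\lambda_1-n=\lambda'_j+n-j$ with $1\le j\le n$, then $SJ_\lambda(\lambda'_j)$ exists and
$$
SJ_\lambda(\lambda'_j)=(-1)^{s(\lambda)}\sch L(\lambda).
$$

$3)$ If $\lambda_1>n$, then $\lim_{t\to\infty}SJ_\lambda(t)=(-1)^{s(\lambda)}\sch\bigl(K(\chi_\lambda)\oplus\theta K(\chi_\lambda)\bigr)$.
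\end{corollary}

\begin{remark}
Congruence (\ref{congr}) also provides a nonsingular modification of $J_{\lambda^l}$. The polynomial
$$
J_{\lambda^l}-\frac{J_{\lambda^l}(1)}{J_{\lambda^{l-1}}(1)}\,J_{\lambda^{l-1}}
=\frac1{\eta_l}\Bigl(Y_l-\frac{w_l}{w_{l-1}}Y_{l-1}\Bigr)
$$
lies in $\mathcal O[u,v]$. Restriction to $k=-1$ shows that its value at $o$ is $E_{\lambda^1}$ for $l=1$ and $E_{\lambda^l}+E_{\lambda^{l-1}}$ for $l>1$. These are the polynomials denoted by $SI_\lambda$ in \cite{MS}, where BGG reciprocity is used to identify them, up to sign, with supercharacters of projective covers.
\end{remark}

\end{document}
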